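# A short proof of blow-up for the incompressible porous medium equation without boundary mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dembski proved that Lipschitz solutions of the incompressible porous medium equation in a sector can blow up in finite time although the density vanishes near both walls. His proof constructs a self-similar profile and establishes its finite-codimension stability. We give an elementary proof that uses neither. If $\rho=x_1m(t,z)$ with $z=x_2/x_1$, then $m^3m_{zz}$ grows along trajectories at the exact rate $m/(1+z^2)$. For a concave bump of height $A(t)$ this gives $A^4\ge c\exp(c\int_0^tA)$, which forces blow-up. The proof works in every symmetric sector smaller than a half-plane, and for explicit data.

## 1. Introduction

Fix $0<L<\pi/2$ and let $\Omega=\{r>0,\ |\theta|<L\}$ in polar coordinates. The incompressible porous medium (IPM) equation is
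$$
\rho_t+u\cdot\nabla\rho=0,\qquad u+\nabla p=(-\rho,0),\qquad \nabla\cdot u=0,\qquad u\cdot n|_{\partial\Omega}=0. \tag{1}
$$
By a *solution* on $[0,T)$ we mean a distributional solution such that:

- $\rho$ is continuous;
- $\rho$ and $u$ are Lipschitz in $x$, uniformly on compact time intervals;
- $\rho$ and $u_1$ are even in $x_2$, and $u_2$ is odd.

This class contains the well-posedness class used in [D]. The scale-invariant Hölder space $\mathring C^{k,\alpha}(\Omega)$ of [EJ1] has the norm
$$
\|f\|_{L^\infty}+\sum_{j=0}^k\big[\,|x|^{j+\alpha}\nabla^jf\,\big]_{C^\alpha}.
$$

### Previous results

Elgindi and Jeong [EJ1, EJ2] introduced the strategy of proving blow-up for 1-homogeneous solutions and then truncating them at infinity. Their Boussinesq blow-up [EJ2] uses density on the walls. Elgindi, Ibrahim and Shen [EIS] used trajectories to prove blow-up without boundary mass for a model, which is the formal small-angle limit of system (3) below.

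For IPM itself the result is due to Dembski [D, Theorem 1.2 and Remark 1.3]. He proved that for some angles $L$, which can be taken arbitrarily close to $\pi/2$, and for any $k\ge0$ and $0<\alpha<1$, there are compactly supported data such that:

- $\nabla\rho_0,\nabla u_0\in\mathring C^{k,\alpha}$;
- $\rho_0$ is compactly supported in the angular variable;
- $\int_0^1\|\nabla\rho\|_{L^\infty}dt=\infty$.

His proof constructs a profile by solving a singular ODE and shooting. It then proves coercivity of the linearization, up to a finite-rank operator, in a weighted $H^4$ space. It concludes with semigroup theory and a stable manifold argument. I know of no other proof.

In other settings, IPM blow-up is known for infinite-energy solutions (see [CPT]) and with a smooth force [CM, ABC]. Recent preprints of Zheng [Z] and Dai [Da] obtain unforced blow-up from smooth data on the torus by iterating over infinitely many scales. Those theorems do not concern sectors and are not used here.

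### The result

Call an even function $P_0\in C_c^\infty(-L,L)$ **admissible** if $M_0=P_0/\cos\theta$ satisfies, for some $\gamma_0\in[L/3,L)$,
$$
M_0''(0)<0,\qquad M_0'\le0\ \text{ on }[0,\gamma_0],\qquad M_0(\gamma_0)=0,\qquad M_0\le 0\ \text{ on }[\gamma_0,L].
$$
For example, $M_0$ can be any even bump that is nonincreasing on $[0,L]$ and has $M_0''(0)<0$. We allow a negative tail only to obtain compactly supported velocity in part (b) below.

**Theorem 1.** *Let $0<L<\pi/2$ be arbitrary.*

*(a) Let $\rho_0$ be even in $x_2$, smooth away from the origin, and supported in $S=\{r\le R,\ |\theta|\le L-\delta\}$ for some $R,\delta>0$. Suppose that $\rho_0=rP_0(\theta)$ for small $r$, with $P_0$ admissible. Then there is $T\in(0,\infty)$ such that (1) has a unique solution on $[0,T)$ with initial density $\rho_0$, and*
$$
\int_0^T\|\nabla\rho(t)\|_{L^\infty}\,dt=\infty .
$$
*The solution has finite energy, and $\nabla\rho,\nabla u\in C([0,T);\mathring C^{k,\alpha})$ for all $k\ge0$ and $0<\alpha<1$.*

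*(b) There is such a $\rho_0$ for which $T=1$ and the initial velocity $u_0$ is also supported in $S$.*

Theorem 1 contains Dembski's theorem, whether "compact support" there refers to the density alone or to the velocity as well.

### What is new

The main contribution is the three-step argument of Section 3, based on identity (6). It replaces Sections 3–7 and the Appendix of [D]. The statement is also stronger in three ways:

- it covers every $L<\pi/2$;
- the data form an explicit class, with the explicit bound (7) on the lifespan;
- the initial velocity can be compactly supported.

Dembski's method also yields self-similar asymptotics for his homogeneous solution. These are not part of his main theorem, and we do not recover them.

The homogeneous reduction and the idea of truncation come from [EJ1, EJ2]. The unknown $P/\cos\theta$ appears in [D, §3], as do versions of formula (8) and of Step 1 below for the stationary profile.

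Section 4 proves the local theory we need by standard methods: an Agmon-type weighted estimate, and a logarithmic estimate in the spirit of [BKM]. The only results quoted without proof are textbook facts about linear elliptic equations.

## 2. Log-polar coordinates

For any solution, $u(t,0)=0$, because $u$ is tangent to both walls. Hence $\rho(t,0)=\rho_0(0)$, which is $0$ for our data. Put $s=\log r$ and $\nabla^\perp=(-\partial_2,\partial_1)$, and write
$$
\rho=rP(t,s,\theta),\qquad u=\nabla^\perp\Psi,\qquad \Psi=r^2G(t,s,\theta),
$$
where $\Psi=0$ on $\partial\Omega$. Darcy's law is equivalent to $\Delta\Psi=\partial_2\rho$. On the strip $\Sigma=\mathbb R\times(-L,L)$, with $\nabla=(\partial_s,\partial_\theta)$, system (1) becomes
$$
\begin{aligned}
&P_t+v\cdot\nabla P=G_\theta P,\qquad v=(-G_\theta,\ 2G+G_s),\\
&\mathcal LG:=(\partial_s+2)^2G+G_{\theta\theta}=\omega[P]:=(P+P_s)\sin\theta+P_\theta\cos\theta .
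\end{aligned} \tag{2}
$$
Throughout, $P$ is even in $\theta$, $G$ is odd, and $G=0$ at $\theta=\pm L$. Solutions of (1) correspond to solutions of (2) with $P\in W^{1,\infty}(\Sigma)$ and $G\in W^{2,\infty}(\Sigma)$, uniformly on compact time intervals.

Solutions independent of $s$ satisfy
$$
P_t+2GP_\theta=G_\theta P,\qquad G_{\theta\theta}+4G=P\sin\theta+P_\theta\cos\theta,\qquad G|_{\theta=0,\pm L}=0. \tag{3}
$$

## 3. Blow-up of homogeneous solutions

For a smooth solution of (3), set
$$
z=\tan\theta,\qquad \ell=\tan L,\qquad m=\frac{P}{\cos\theta},\qquad g=\frac{G}{\cos^2\theta}.
$$
Thus $\rho=x_1m$ and $\Psi=x_1^2g$. We have $g_z=G_\theta+2zG$ and $m_z=P\sin\theta+P_\theta\cos\theta$. With
$$
D=\partial_t+2G\partial_\theta=\partial_t+2g\partial_z,
$$
system (3) reads
$$
Dm=g_zm,\qquad (1+z^2)g_{zz}-2zg_z+2g=m_z. \tag{4}
$$
Differentiating both equations in $z$ gives
$$
Dm_z=mg_{zz}-g_zm_z,\qquad (1+z^2)g_{zzz}=m_{zz}. \tag{5}
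$$
Differentiate the first equation of (5) again. The terms $m_zg_{zz}$ cancel, leaving $Dm_{zz}=mg_{zzz}-3g_zm_{zz}$. Since $D(m^3)=3g_zm^3$, we obtain
$$
\boxed{\,D\big(m^3m_{zz}\big)=\frac{m}{1+z^2}\;m^3m_{zz}.\,} \tag{6}
$$

Let $P_0$ be admissible, and let $m_0$ be the corresponding function of $z$. Then $m_0(0)>0>m_0''(0)$. Choose $b>0$ such that $m_0>0>m_0''$ on $[0,2b]$, and put
$$
\kappa=\min_{[0,b]}\big(-m_0^3m_0''\big)>0.
$$

**Proposition 2.** *If a smooth solution of (3) with admissible initial value $P_0$ exists on $[0,T)$, then*
$$
T\le 8(1+b^2)(\kappa b^2)^{-1/4}. \tag{7}
$$

*Proof.* The trajectories $\dot z=2g$ preserve order and fix $0$ and $\ell$. Let $c(t)=\tan\gamma(t)$ be the trajectory starting at $\tan\gamma_0$. Note that $2b<c(0)$. By (4), the sign of $m$ is constant along trajectories. Therefore
$$
A(t):=m(t,0)>0,\qquad m\ge0\text{ on }[0,c],\qquad m(t,c)=0,\qquad m\le0\text{ on }[c,\ell].
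$$

**Step 1: $m_z\le0$ and $g_{zz}\le0$ on $[0,c(t)]$.**

By parity, $m_z=g_{zz}=0$ at $z=0$. Integrating the second equation of (5), and then integrating by parts, gives
$$
g_{zz}(t,z)=\frac{m_z(t,z)}{1+z^2}+\int_0^z\frac{2y}{(1+y^2)^2}\,m_z(t,y)\,dy. \tag{8}
$$
The weights on the right are nonnegative and have total mass $1$.

Let $N(t)=\max_{[0,c(t)]}m_z$, so that $N\ge0$ and $N(0)=0$. By (8), $g_{zz}\le N$ on $[0,c]$. By (5), $Dm_z+g_zm_z\le mN$ there. Integrating along trajectories gives $N(t)\le C\int_0^tN$ on each compact time interval. Grönwall's inequality yields $N\equiv0$, which proves both claims.

**Step 2: $c(t)$ increases, and $g\ge0$ on $[0,c(t)]$.**

Write $\omega=P\sin\theta+P_\theta\cos\theta$, which equals $m_z$. The Dirichlet Green function of $\partial_\theta^2+4$ on $[0,L]$ gives
$$
2\sin(2L)\,G(t,\gamma)=-\sin(2L-2\gamma)\int_0^\gamma\omega\sin2\theta\,d\theta-\sin2\gamma\int_\gamma^L\omega\sin(2L-2\theta)\,d\theta .
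$$
The first integral is strictly negative, by Step 1 and because $m(t,0)>m(t,c)$. In the second we integrate by parts, using $P(t,\gamma)=0$:
$$
\int_\gamma^L\omega\sin(2L-2\theta)\,d\theta=2\int_\gamma^LP\cos(2L-3\theta)\,d\theta .
$$
If $\gamma\ge L/3$, this is nonpositive, because $P\le0$ and $|2L-3\theta|\le L<\pi/2$ on $[\gamma,L]$.

Hence $\dot\gamma=2G(t,\gamma)>0$ whenever $\gamma\ge L/3$. Since $\gamma_0\ge L/3$, this holds for all $t$. On $[0,c]$ the function $g$ is concave, with $g(t,0)=0$ and $g(t,c)>0$. So $g\ge0$ there.

**Step 3: the differential inequality.**

By Step 2, a trajectory that is at $z\in[0,2b]$ at time $t$ was in $[0,z]$ at all earlier times. By (4) and (6), it follows that $m>0>m_{zz}$ on $[0,2b]$ for all $t$. Concavity and monotonicity now give
$$
A(t)/2\le m(t,z)\le A(t)\qquad\text{for }0\le z\le b.
$$
Put $I(t)=\int_0^tA$ and $\nu=\frac1{2(1+b^2)}$. Integrating (6) along the trajectories that end in $[0,b]$, we find
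$$
-A^3m_{zz}\ \ge\ -m^3m_{zz}\ \ge\ \kappa e^{\nu I}\qquad\text{on }[0,b].
$$
Since $m_z(t,0)=0$, Taylor's formula gives
$$
\frac A2\ \ge\ A-m(t,b)\ \ge\ \frac{b^2}2\,\kappa A^{-3}e^{\nu I}.
$$
Thus $I'=A\ge(\kappa b^2)^{1/4}e^{\nu I/4}$. Integrating in time,
$$
0<e^{-\nu I(t)/4}\le1-\tfrac\nu4(\kappa b^2)^{1/4}\,t\qquad\text{for all }t<T.
$$
This is (7). ∎

## 4. Local theory

Let $X$ be the space of smooth functions on $\overline\Sigma$ that are even in $\theta$, are bounded together with each derivative, and vanish within some positive distance of $\partial\Sigma$. Write $\|\cdot\|_k$ for the $C^{k,1/2}(\overline\Sigma)$ norm.

Since $L<\pi/2$, we can fix $\varepsilon>0$ with $2+\varepsilon<\pi/L$. For $s_0\in\mathbb R$ put
$$
w=e^{-\varepsilon|s-s_0|},\qquad |f|_w=\|wf\|_{L^2(\Sigma)}.
$$
Constants may depend on $L$ and $\varepsilon$, but not on $s_0$.

We use the following interior estimates [GT, Corollary 8.11, Theorem 9.11, Corollary 6.3]. A weak solution of $\mathcal LG=\omega$ with smooth $\omega$ is smooth. For concentric discs $B'\Subset B$ and $1<q<\infty$, it satisfies
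$$
\begin{aligned}
\|G\|_{W^{2,q}(B')}&\le C\big(\|G\|_{L^q(B)}+\|\omega\|_{L^q(B)}\big),\\
\|G\|_{C^{2,1/2}(B')}&\le C\big(\|G\|_{L^\infty(B)}+\|\omega\|_{C^{1/2}(B)}\big).
\end{aligned}
$$

**Lemma 3.** *For each bounded even $P$ there is a unique odd $G=G[P]$ with $wG\in H_0^1(\Sigma)$ and $\mathcal LG=\omega[P]$. It does not depend on $s_0$, and*
$$
|G|_w+|\nabla G|_w\le C|P|_w. \tag{9}
$$
*If $P\in X$, then*
$$
\|G\|_{k+1}\le C_k\|P\|_k\quad(k\ge1),\qquad
\|G\|_{C^2}\le C\big(1+\|P\|_{C^1}\big)\log\big(e+\|P\|_1\big). \tag{10}
$$

*Proof.* Consider the Hilbert space of odd $G$ with $F=wG\in H_0^1(\Sigma)$. Such an $F$ vanishes at $\theta=0,\pm L$, so $\int F_\theta^2\ge(\pi/L)^2\int F^2$. Integration by parts and the choice of $\varepsilon$ give
$$
\langle-\mathcal LG,w^2G\rangle=\int_\Sigma|\nabla F|^2-\Big(2-\frac{w'}w\Big)^2F^2\ \ge\ C^{-1}\|F\|_{H^1}^2 .
$$
Another integration by parts gives $|\langle\omega[P],w^2\varphi\rangle|\le C|P|_w\|w\varphi\|_{H^1}$ for $\varphi$ in this space. The Lax–Milgram theorem, applied to the bounded form $\langle-\mathcal LG,w^2\varphi\rangle$, yields existence, uniqueness and (9). (Odd test functions suffice, since $\mathcal LG$ and $\omega[P]$ are odd.) The space does not depend on $s_0$, so neither does $G$.

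Now let $P\in X$. Extend $G$ and $\omega$ to $\mathbb R^2$ by repeated odd reflection across the edges of the strip. Then $\mathcal LG=\omega$ weakly on $\mathbb R^2$. The extended $\omega$ is smooth, because it vanishes near the edges.

Varying $s_0$ in (9) shows that $\|G\|_{L^2(B)}\le C\|P\|_{L^\infty}$ for every unit disc $B$. The $W^{2,q}$ estimate with $q=2$ and then $q=4$, together with Sobolev embedding, gives
$$
\|G\|_1\le C\|P\|_{C^1}.
$$
The Schauder estimate, applied to $G$ and its derivatives, now gives the first part of (10).

For the second part, let $\zeta$ be any translate of a fixed smooth cutoff that equals $1$ on a unit disc, and put $f=\Delta(\zeta G)$. Since $\Delta G=\omega-4G_s-4G$, we have $\|f\|_{L^\infty}\le C\|P\|_{C^1}$ and $[f]_{C^{1/2}}\le C\|P\|_1$. The Newtonian potential gives
$$
\partial_{ij}(\zeta G)=\tfrac12\delta_{ij}f+\mathrm{p.v.}\,K_{ij}*f,
$$
where $|K_{ij}(y)|\le C|y|^{-2}$ and $K_{ij}$ has mean zero on circles centred at $0$. Splitting the integral at $|y|=d\le1$, we get
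$$
|\nabla^2(\zeta G)|\le Cd^{1/2}\|P\|_1+C(1+|\log d|)\|P\|_{C^1}.
$$
Take $d=(e+\|P\|_1)^{-2}$. ∎

**Proposition 4.** *Let $P_{\rm in}\in X$.*

*(i) There are $T\in(0,\infty]$ and a solution of (2) on $[0,T)$ with $P(0)=P_{\rm in}$ and $P(t)\in X$, continuous in time in every norm $\|\cdot\|_k$. It is unique in the class of Section 2.*

*(ii) If the maximal such $T$ is finite, then $\int_0^T\|P\|_{C^1}\,dt=\infty$.*

*(iii) If $P_{\rm in}=P_0(\theta)$ for all sufficiently negative $s$, then $\lim_{s\to-\infty}(P,G)$ exists and is a smooth solution of (3) on $[0,T)$ with initial value $P_0$.*

*Proof.* Given $Q(t)$, consider the linear problem
$$
P_t+v\cdot\nabla P=G_\theta P,\qquad G=G[Q],\qquad v=(-G_\theta,\,2G+G_s). \tag{11}
$$
System (2) is the case $Q=P$.

**Hölder bounds.** Let $Q(t)\in X$ be continuous in time in every norm. Then $v$ is smooth and bounded, and its normal component satisfies
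$$
|2G+G_s|\le C\|G\|_{C^2}(L-|\theta|).
$$
So (11) can be solved by characteristics, and the distance from $\operatorname{supp}P$ to $\partial\Sigma$ decays at most exponentially. Parity is also preserved, so $P(t)\in X$ if $P(0)\in X$.

Differentiating a difference quotient along two trajectories gives, for smooth $f$,
$$
\|f(t)\|_0\le\|f(0)\|_0+\int_0^t\Big(\|\nabla v\|_{L^\infty}\|f\|_0+\|f_t+v\cdot\nabla f\|_0\Big).
$$
Apply this to the derivatives $f$ of $P$ of order at most $k$. For these, $f_t+v\cdot\nabla f$ is a linear combination of products $\partial^iG\,\partial^jP$ with $i\le k+1$, $j\le k$ and $i+j\le k+2$. The Hölder product rule and (10) give
$$
\|P(t)\|_1\le\|P(0)\|_1+C\int_0^t\Big(\|G\|_{C^2}\|P\|_1+\|Q\|_1\|P\|_{C^1}\Big), \tag{12}
$$
$$
\|P(t)\|_k\le\|P(0)\|_k+C_k\int_0^t\Big(\|Q\|_{k-1}\|P\|_k+\|Q\|_k\|P\|_1\Big)\qquad(k\ge2). \tag{13}
$$

**Differences.** Let $(P,Q)$ and $(\tilde P,\tilde Q)$ satisfy (11). Assume only that $P,\tilde P$ are bounded by $K$ in $W^{1,\infty}$, and that $G,\tilde G$ are bounded by $K$ in $W^{2,\infty}$. The difference $E=P-\tilde P$ satisfies
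$$
E_t+v\cdot\nabla E=G_\theta E-(v-\tilde v)\cdot\nabla\tilde P+(G-\tilde G)_\theta\tilde P .
$$
Multiply by $w^2E$ and integrate. The field $v$ is tangent to $\partial\Sigma$, and $|\nabla\cdot(w^2v)|\le C_Kw^2$. Using (9), we obtain
$$
\frac d{dt}|P-\tilde P|_w^2\le C_K\Big(|P-\tilde P|_w^2+|Q-\tilde Q|_w^2\Big). \tag{14}
$$

**Proof of (i).** Uniqueness follows from (14) with $Q=P$ and $\tilde Q=\tilde P$.

For existence, let $P^0\equiv P_{\rm in}$, and let $P^{n+1}$ solve (11) with $Q=P^n$ and initial value $P_{\rm in}$. Put $Y_k=\max_{j\le n}\|P^j\|_k$. By (10), (12) and (13),
$$
Y_1(t)\le\|P_{\rm in}\|_1+C\int_0^tY_1^2,\qquad Y_k(t)\le\|P_{\rm in}\|_k+C_k\int_0^tY_{k-1}Y_k\quad(k\ge2).
$$
By induction on $k$, every $Y_k$ is bounded, uniformly in $n$, on one interval $[0,\tau]$. Its length depends only on an upper bound for $\|P_{\rm in}\|_1$. The supports stay at a uniform distance from $\partial\Sigma$.

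By (14),
$$
|P^{n+1}-P^n|_w^2\le C(Ct)^n/n!\,.
$$
Hence $P^n$, and by (9) also $G[P^n]$, converge in $|\cdot|_w$ uniformly on $[0,\tau]$. By the uniform bounds and interpolation, they converge locally uniformly with all spatial derivatives. The limit solves (2) and lies in $X$. The equation shows that it is Lipschitz in time in each norm $\|\cdot\|_k$.

**Proof of (ii).** By (10) and (12), $y=\|P\|_1$ satisfies
$$
y(t)\le y(0)+C\int_0^t\big(1+\|P\|_{C^1}\big)\,y\log(e+y).
$$
If $T$ and $\int_0^T\|P\|_{C^1}$ are both finite, then $y$ is bounded on $[0,T)$. Restarting the construction near $T$ extends the solution, which contradicts maximality.

**Proof of (iii).** Fix $T'<T$. The translates $P^\sigma(t,s,\theta)=P(t,s-\sigma,\theta)$ solve (2), with bounds on $[0,T']$ that do not depend on $\sigma$. As $\sigma\to+\infty$, their initial values converge to $P_0$ in $|\cdot|_w$, by dominated convergence.

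By (14) and (9), $P^\sigma$ and $G[P^\sigma]$ are Cauchy in $|\cdot|_w$, uniformly on $[0,T']$. As in (i), they converge locally uniformly with all spatial derivatives to a solution of (2). This solution is $\lim_{s\to-\infty}(P,G)$. It is therefore independent of $s$ and solves (3). Smoothness in time follows from the equation. ∎

## 5. Proof of Theorem 1

### Part (a)

The function $P_{\rm in}=\rho_0/r$ belongs to $X$. Let $[0,T)$ be the maximal interval of existence in Proposition 4. By Proposition 4(iii), system (3) has a smooth solution on $[0,T)$ with the admissible initial value $P_0$. By Proposition 2, $T$ is finite and satisfies (7).

We have $|P|=|\rho|/r\le\|\nabla\rho\|_{L^\infty}$ and $\nabla\rho=(P+P_s)e_r+P_\theta e_\theta$. Hence $\|P\|_{C^1}\le C\|\nabla\rho\|_{L^\infty}$, and Proposition 4(ii) gives
$$
\int_0^T\|\nabla\rho\|_{L^\infty}\,dt=\infty .
$$

*Regularity.* The operators $r\partial_{x_i}$ are combinations of $\partial_s$ and $\partial_\theta$ with trigonometric coefficients. So each component $f$ of $\nabla\rho$ or $\nabla u$ satisfies $|\nabla_x^jf|\le C_j\|P\|_{j+1}r^{-j}$ for all $j\ge0$. For $j\le k$, the function $h=r^{j+\alpha}\nabla_x^jf$ therefore obeys
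$$
|h|+r|\nabla_xh|\le C\|P\|_{k+2}\,r^\alpha .
$$
To estimate $|h(x)-h(x')|$, use the gradient bound when $|x-x'|\le|x|/2$, and the bound on $|h|$ otherwise. This gives $\|f\|_{\mathring C^{k,\alpha}}\le C\|P\|_{k+2}$. Since $f$ depends linearly on $P$, continuity in time follows as well.

*Finite energy.* Since $v$ is bounded, $\rho(t)$ has bounded support. For large $r$, the function $\Psi$ is then harmonic, is $O(r^2)$, and vanishes at $\theta=0,\pm L$. Expand it in the modes $r^{\pm n\pi/L}\sin(n\pi\theta/L)$, $n\ge1$. The growing modes are absent because $\pi/L>2$. Thus $u=O(r^{-1-\pi/L})$ at infinity, and $u(t)\in L^2(\Omega)$.

### Part (b)

Let
$$
P_+(\theta)=\cos\theta\,\exp\Big(-\frac1{L^2-9\theta^2}\Big)\quad\text{for }|\theta|<L/3,
$$
and $P_+=0$ otherwise. Let $P_-\ge0$ be a nonzero, smooth, even function compactly supported in $\{L/3<|\theta|<\min(L,\pi/6)\}$. This set is nonempty because $L<\pi/2$.

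Since $\cos3\theta>0$ on both supports, there is $\lambda>0$ such that $P_0=P_+-\lambda P_-$ satisfies
$$
\int_0^LP_0\cos3\theta\,d\theta=0 . \tag{15}
$$
This $P_0$ is admissible with $\gamma_0=L/3$. Define
$$
H(\theta)=\frac13\int_\theta^L\sin\big(3(\phi-\theta)\big)P_0(\phi)\,d\phi .
$$
Then $H''+9H=P_0$, and $H$ vanishes near $L$. By (15), $H'(0)=0$. By uniqueness for the ODE, $H$ is even, so $H\in C_c^\infty(-L,L)$.

Choose a smooth $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$, and set
$$
\Phi=\chi(r)\,r^3H(\theta),\qquad \rho_0=\Delta\Phi,\qquad \Psi_0=\partial_2\Phi .
$$
For $r\le1$ we have $\rho_0=r(H''+9H)=rP_0$, so part (a) applies.

The function $\Psi_0$ is odd in $x_2$, vanishes on the walls, and solves $\Delta\Psi_0=\partial_2\rho_0$. Also $\Psi_0/r^2\in W^{1,\infty}(\Sigma)$. By the uniqueness in Lemma 3, $u_0=\nabla^\perp\Psi_0$. Thus both $\rho_0$ and $u_0$ are supported in $\operatorname{supp}\Phi$, which lies in $\{r\le2,\ |\theta|\le L-\delta\}$ for some $\delta>0$.

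Finally, let $T$ be the blow-up time of this solution. Then $\big(T\rho(Tt,x),\,Tu(Tt,x)\big)$ is a solution with all the same properties and with blow-up time $1$. ∎
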